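\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A direct proof of the existence of pulsating fronts]{Competition in periodic media: a direct proof of the existence of pulsating fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girardin proved that a strongly competitive two-species system in a periodic medium has a bistable pulsating front when the period lies below an explicit bound, all periodic coexistence states being then small and unstable. We give a short proof under the same hypotheses. The bound on the period forces the two components of a coexistence state to overlap, and this one inequality replaces the analysis of the segregation limit. The front is then built by monotone iteration, without spreading speeds or abstract theorems on bistable semiflows. The threshold on the competition rate is explicit.
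\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper deals with the competition--diffusion system
\[
\left\{\begin{aligned}
\partial_t u_1-\partial_{xx}u_1&=u_1f_1(u_1,x)-ku_1u_2,\\
\partial_t u_2-d\,\partial_{xx}u_2&=u_2f_2(u_2,x)-\alpha ku_1u_2,
\end{aligned}\right.\qquad(\mathcal P)
\]
posed on the real line, with growth rates of logistic type that are $L$-periodic in $x$. For large $k$, each species can resist a small invasion by the other. One then looks for a front joining the two states in which a single species is present.

In homogeneous media, such fronts go back to Gardner \cite{Gardner} and Kan-on \cite{KanOn}. In periodic media, their existence was proved by Girardin \cite{Girardin} for large $k$, under an upper bound on $L$. The obstacle is the possible presence of stable periodic coexistence states, which do occur in some media with large periods (Girardin and Zilio \cite{GZ}).

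The proof in \cite{Girardin} has two parts. In the first, one lets $k\to+\infty$ and classifies the periodic solutions of two segregated limit equations. Three further rescaled limits and Harnack's inequality then yield the instability of the coexistence states. In the second, one estimates spreading speeds with Weinberger's theory \cite{Weinberger} in order to apply the theorem of Fang and Zhao \cite{FZ} on bistable monotone semiflows. Du, Li and Wu \cite{DLW} later treated systems with advection. They also rely on \cite{FZ}, and they assume the instability of the coexistence states, referring to \cite{Girardin} for a case where it holds. We are not aware of another proof.

We replace both parts by direct arguments at fixed $k$. Each component of a coexistence state lies above a cosine arch placed at its maximum. The bound on $L$ says exactly that the two arches are too wide to fit side by side in one period, so the two species overlap by an amount independent of $k$. One integration then shows that coexistence states are $O(1/k)$. One integration by parts shows both that they are unstable and that they cannot be the limit of a standing or retreating front. To construct the front, we let the unknown speed depend slowly on the position, which makes the problem solvable by monotone iteration.

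Several ingredients have precedents. The widths of the arches are the lengths used in \cite{Girardin} to bound the nodal intervals of segregated limits; the difference is that we use them before any limit is taken. The integration by parts is Picone's. Computations of this kind were used by He and Ni \cite{HeNi} and by Fern\'andez-Rinc\'on and L\'opez-G\'omez \cite{FL} to prove \emph{stability} under weak competition. Monotone iteration on an integral form of the wave equation is classical (see Wu and Zou \cite{WZ}). The variable speed, and the way a front is extracted from the approximate profiles, adapt the dilation argument of Yagisita \cite{Yagisita} and Fang and Zhao \cite{FZ}. No theorem from these papers is used below.

Section 1 contains the hypotheses, the statements and the classical facts we need. Section 2 contains the proofs.

\section{Preliminaries and main results}

\subsection{Preliminaries}

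\subsubsection{Conventions}
\begin{itemize}
\item The constants $d,k,\alpha,L$ are positive and $C=(0,L)$. Periodic means $L$-periodic in $x$. We write $f[u]$ for the function $f(u(\cdot),x)$.
\item The indices always satisfy $\{i,j\}=\{1,2\}$. We set $(d_1,d_2)=(1,d)$, $(k_1,k_2)=(k,\alpha k)$ and $D=\operatorname{diag}(d_1,d_2)$. Thus $(\mathcal P)$ reads
\[
\partial_tu-D\partial_{xx}u=F[u],\qquad F_i(u,x)=u_i\bigl(f_i(u_i,x)-k_iu_j\bigr).
\]
\item Solutions are non-negative, and stability refers to the uniform norm.
\item Pairs are ordered by $u\preceq v$ if $u_1\le v_1$ and $u_2\ge v_2$. Monotonicity of pairs refers to this order.
\item A non-negative pair $u$ is a \emph{sub-solution} if $\partial_tu-D\partial_{xx}u\preceq F[u]$. It is \emph{strict} if both scalar inequalities are strict everywhere. \emph{Super-solutions} satisfy the reverse inequalities.
\end{itemize}

\subsubsection{Hypotheses on the reaction}
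As in \cite{Girardin}, the functions $f_i:[0,+\infty)\times\R\to\R$ are periodic and satisfy the following assumptions.
\begin{itemize}
\item[$(\mathcal H_1)$] $f_i$ is $\mathcal C^1$ in $u$ up to $u=0$, and H\"older-continuous in $x$ with exponent at least $\frac12$.
\item[$(\mathcal H_2)$] $\min f_i[0]>0$.
\item[$(\mathcal H_3)$] $f_i$ is decreasing in $u$, and is negative for $u$ larger than some constant.
\item[$(\mathcal H_{freq})$] With $M_i=\max f_i[0]$, one has $L<\pi\left(\frac1{\sqrt{M_1}}+\sqrt{\frac d{M_2}}\right)$.
\end{itemize}
Hypothesis $(\mathcal H_1)$ has its usual meaning: $\partial_1f_i$ is continuous, and the H\"older bound is locally uniform in $u$.

\subsubsection{Periodic stationary states}
By Berestycki, Hamel and Roques \cite{BHR}, under $(\mathcal H_1)$--$(\mathcal H_3)$ the scalar equation $-d_iz''=zf_i[z]$ has exactly one positive periodic solution $\tilde u_i$. By the strong maximum principle, each component of a stationary state is positive or identically zero. The periodic stationary states are therefore $(0,0)$, the two \emph{extinction states}
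\[
E^+=(\tilde u_1,0),\qquad E^-=(0,\tilde u_2),
\]
and the periodic \emph{coexistence states}, whose two components are positive.

\subsubsection{The threshold}
Let $M=\max(M_1,M_2)$, let $b=\min(\min\tilde u_1,\min\tilde u_2)$, and let $R$ be the maximum of $|\partial_1f_i(u,x)|$ over $i\in\{1,2\}$, $0\le u\le\max\tilde u_i$ and $x\in\R$. Set
\[
r_i=\frac\pi2\sqrt{\frac{d_i}{M_i}},\quad r=\min(r_1,r_2,L),\quad \rho=\frac{L}{2(r_1+r_2)},\quad \sigma=\frac{(1-\rho)^3r}{4L}.
\]
Hypothesis $(\mathcal H_{freq})$ means $\rho<1$, and then $0<\sigma<1$. Finally, let
\[
k^\star=\max\left(\frac{4M}{\min(1,\alpha)\,\sigma b},\ \frac{4R}{\sqrt\alpha\,\sigma^{3/2}}\right).
\]
The inequality $k>k^\star$ amounts to
\begin{equation}\label{eq:k}
\min(k_1,k_2)>\frac{4M}{\sigma b}\qquad\text{and}\qquad\sqrt{k_1k_2}\,\sigma^{3/2}>4R.
\end{equation}

\subsection{Two main results}

The following statements contain Theorems 1.2 and 1.3 of \cite{Girardin}, the latter in the detailed form given at the end of that paper.

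\begin{thm}\label{thm:states}
Assume $(\mathcal H_1)$--$(\mathcal H_3)$ and $(\mathcal H_{freq})$, and let $k>k^\star$. Then both extinction states are locally asymptotically stable, and every periodic coexistence state is unstable, linearly and nonlinearly.

Moreover, every unstable periodic stationary state $p$ satisfies
\[
\max p_1\le\frac{M_2}{\sigma\alpha k},\qquad\max p_2\le\frac{M_1}{\sigma k}.
\]
In particular, these states converge uniformly to $(0,0)$ as $k\to+\infty$.
\end{thm}

\begin{thm}\label{thm:front}
Assume $(\mathcal H_1)$--$(\mathcal H_3)$ and $(\mathcal H_{freq})$, and let $k>k^\star$. Then there exist $c\in\R$ and $\varphi\in\mathcal C(\R^2,\R^2)$ such that:
\begin{enumerate}
\item $\varphi_1(\xi,x)$ is non-increasing and $\varphi_2(\xi,x)$ is non-decreasing in $\xi$;
\item $\varphi$ is periodic in $x$;
\item $\varphi(\xi,\cdot)$ converges uniformly to $E^+$ as $\xi\to-\infty$ and to $E^-$ as $\xi\to+\infty$;
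\item $(t,x)\mapsto\varphi(x-ct,x)$ is a classical solution of $(\mathcal P)$.
\end{enumerate}
\end{thm}

\subsection{A few more preliminaries}

\subsubsection{Classical tools}
Apart from the strong maximum principle and interior parabolic regularity, we use three textbook facts (see \cite{Smith} for the first two and \cite{EG} for the third).
\begin{itemize}
\item \emph{Comparison.} A bounded sub-solution and a bounded super-solution of $(\mathcal P)$ that are ordered at $t=0$ stay ordered. Consequently, a bounded solution issued from a periodic stationary sub- or super-solution is monotone in time and converges uniformly to a periodic stationary state.
\item \emph{Krein--Rutman.} If $\beta_i$ and $\gamma_i>0$ are continuous and periodic, there exist $\lambda\in\R$ and positive periodic functions $v_1,v_2$ such that $-d_iv_i''-\beta_iv_i-\gamma_iv_j=\lambda v_i$. The number $\lambda$ is the periodic principal eigenvalue.
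\item \emph{Helly's selection.} A locally bounded sequence of functions on $\R^2$, each monotone in each variable, is bounded in $BV_{loc}$. It therefore has a subsequence converging almost everywhere.
\end{itemize}

\subsubsection{Symmetry}\label{sec:sym}
The proofs use only the notation $d_i,k_i,f_i$, never the normalization $d_1=1$. The hypotheses and \eqref{eq:k} are preserved when one exchanges the two indices and replaces $x$ by $-x$. The map
\[
(\varphi_1,\varphi_2)(\xi,x)\mapsto(\varphi_2,\varphi_1)(-\xi,-x)
\]
turns a front of speed $c$ for one of these two systems into a front of speed $-c$ for the other.

\section{Existence of pulsating fronts}

From now on the four hypotheses hold and $k>k^\star$ is fixed. Subsections \ref{sec:ext} and \ref{sec:coex} prove Theorem \ref{thm:states}, and Subsections \ref{sec:tail} and \ref{sec:front} prove Theorem \ref{thm:front}.

\subsection{Stability of the extinction states}\label{sec:ext}

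\begin{prop}\label{prop:stable}
For $\theta\in[\frac12,1)$ and all sufficiently small $\delta>0$, the pair $(\theta\tilde u_1,\delta)$ is a strict sub-solution and $(\delta,\theta\tilde u_2)$ is a strict super-solution. The states $E^+$ and $E^-$ are locally asymptotically stable.
\end{prop}

\begin{proof}
By symmetry we consider only $E^+$. The two inequalities required of $(\theta\tilde u_1,\delta)$ are
\[
k_1\delta<f_1[\theta\tilde u_1]-f_1[\tilde u_1],\qquad f_2[\delta]<k_2\theta\tilde u_1.
\]
The first holds for small $\delta$ by $(\mathcal H_3)$. The second follows from $k_2b/2>M$.

By $(\mathcal H_3)$, $(\tilde u_1/\theta,0)$ is a super-solution. Hence the sets
\[
\{u:\ \theta\tilde u_1\le u_1\le\tilde u_1/\theta,\ 0\le u_2\le\delta\}
\]
are positively invariant. They form a basis of neighborhoods of $E^+$ among non-negative pairs, so $E^+$ is stable.

The solutions issued from $(\theta\tilde u_1,\delta)$ and $(\tilde u_1/\theta,0)$ converge uniformly to periodic stationary states $p$ with $p_1\ge b/2$. For such a state $f_2[p_2]-k_2p_1<0$, so integrating the second equation over $C$ gives $p_2=0$. Thus $p=E^+$. By comparison, every solution starting in the above set converges uniformly to $E^+$.
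\end{proof}

\subsection{Instability of the periodic coexistence states}\label{sec:coex}

\subsubsection{The two species overlap}
Hypothesis $(\mathcal H_{freq})$ enters only through the next lemma.

\begin{lem}\label{lem:overlap}
Let $p$ be a periodic coexistence state, $N_i=\max p_i$ and $z_i=p_i/N_i$. Then
\[
\frac1L\int_Cz_1z_2\ge\sigma.
\]
\end{lem}

\begin{proof}
Let $\omega_i=\sqrt{M_i/d_i}=\pi/(2r_i)$. Since $f_i[p_i]-k_ip_j\le M_i$, the function $h_i=z_i''+\omega_i^2z_i$ is non-negative. If $x_i$ is a maximum point of $z_i$ and $|s|\le r_i$, variation of constants gives
\[
z_i(x_i+s)=\cos(\omega_is)+\int_0^s\frac{\sin(\omega_i(s-\tau))}{\omega_i}\,h_i(x_i+\tau)\,d\tau\ge\cos(\omega_is)\ge1-\frac{|s|}{r_i}.
\]

By periodicity we can choose $|x_1-x_2|\le L/2=\rho(r_1+r_2)$. There is then a point $y$ with $|y-x_i|\le\rho r_i$ for both $i$. On the interval of length $(1-\rho)r\le L$ centered at $y$, we have $|x-x_i|\le\frac{1+\rho}2r_i$, and hence $z_i\ge\frac{1-\rho}2$ for both $i$. This interval alone contributes at least $\sigma L$ to the integral.
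\end{proof}

\begin{cor}\label{cor:small}
Every periodic coexistence state satisfies $N_j\le M_i/(\sigma k_i)<b/4$.
\end{cor}

\begin{proof}
Integrating the $i$-th equation over $C$ gives
\[
k_i\sigma LN_1N_2\le k_i\int_Cp_1p_2=\int_Cp_if_i[p_i]\le M_iLN_i.
\]
The bound by $b/4$ follows from \eqref{eq:k}.
\end{proof}

\subsubsection{A Picone inequality}
Given a periodic coexistence state $p$, define
\[
\mathcal L_iv=-d_iv''-\bigl(f_i[p_i]-k_ip_j\bigr)v.
\]
Since $\mathcal L_ip_i=0$, we also have $p_i\mathcal L_iv=-d_i\bigl(p_i^2(v/p_i)'\bigr)'$.

\begin{lem}\label{lem:picone}
Let $J$ be an open half-line and let $w_1,w_2$ satisfy $p_i/2\le w_i\le2p_i$ in $J$. There are no positive functions $v_1,v_2\in\mathcal C^2(J)$ such that
\begin{equation}\label{eq:ineq}
\mathcal L_iv_i\ge w_i(k_iv_j-Rv_i)\quad\text{in }J,\qquad i=1,2.
\end{equation}
\end{lem}

\begin{proof}
Suppose that such functions exist. Let $\zeta$ be Lipschitz with compact support in $J$, and let $\phi_i=v_i/p_i$. Integrating by parts,
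\[
\int\frac{p_i^2\zeta^2}{v_i}\mathcal L_iv_i
=d_i\int p_i^2\left(2\zeta'\,\frac{\zeta\phi_i'}{\phi_i}-\Bigl(\frac{\zeta\phi_i'}{\phi_i}\Bigr)^2\right)
\le d_iN_i^2\int(\zeta')^2.
\]
We insert \eqref{eq:ineq} and divide by $N_i^3$:
\[
\int\zeta^2z_i^3\left(\frac{k_iv_j}{2v_i}-2R\right)\le\frac{d_i}{N_i}\int(\zeta')^2.
\]
Now add the two inequalities. The arithmetic--geometric mean inequality eliminates the ratio $v_1/v_2$ and, since $z_i\le1$, leaves
\[
\int\zeta^2\left(\sqrt{k_1k_2}\,(z_1z_2)^{3/2}-4R\right)\le\left(\frac{d_1}{N_1}+\frac{d_2}{N_2}\right)\int(\zeta')^2.
\]

The bracket on the left is periodic. By Lemma \ref{lem:overlap} and Jensen's inequality, its mean is at least $\sqrt{k_1k_2}\,\sigma^{3/2}-4R$, which is positive by \eqref{eq:k}. Take $\zeta=1$ on $n$ consecutive periods, with an affine ramp of length $1$ on each side. As $n\to+\infty$, the left-hand side tends to $+\infty$ while the right-hand side is constant. This is a contradiction.
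\end{proof}

\begin{prop}\label{prop:unstable}
Every periodic coexistence state $p$ is linearly and nonlinearly unstable.
\end{prop}

\begin{proof}
Linearize $(\mathcal P)$ at $p$ in the direction $(v_1,-v_2)$. The principal eigenvalue $\lambda$ and its positive periodic eigenfunction satisfy
\[
\mathcal L_iv_i=p_i\bigl(k_iv_j+\partial_1f_i[p_i]\,v_i\bigr)+\lambda v_i.
\]
By Corollary \ref{cor:small}, $|\partial_1f_i[p_i]|\le R$. If $\lambda\ge0$, then \eqref{eq:ineq} holds with $w=p$, which is impossible. Hence $\lambda<0$.

For $\eta>0$, let $\tau=\eta e^{-\lambda t/2}$ and $\underline u=p+\tau(v_1,-v_2)$. Then
\[
\partial_t\underline u-D\partial_{xx}\underline u-F[\underline u]=\tfrac\lambda2\,\tau\,(v_1,-v_2)+o(\tau)\qquad\text{as }\tau\to0,
\]
uniformly in $x$. So $\underline u$ is a sub-solution as long as $\tau\le\tau_0$, for some $\tau_0>0$ independent of $\eta$. However small $\eta$ is, the solution issued from $\underline u(0,\cdot)$ therefore satisfies $u_1\ge p_1+\tau_0v_1$ at some time.
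\end{proof}

By Proposition \ref{prop:stable}, an unstable periodic stationary state is either $(0,0)$ or a coexistence state. Theorem \ref{thm:states} thus follows from Propositions \ref{prop:stable} and \ref{prop:unstable} and Corollary \ref{cor:small}.

\subsection{Intermediate states cannot block a front}\label{sec:tail}

The next statement takes the place of the counter-propagation hypothesis of \cite{FZ}.

\begin{prop}\label{prop:tail}
Let $p$ be $(0,0)$ or a periodic coexistence state. Let $w\in\mathcal C^2(\R,\R^2)$ be a stationary super-solution such that $p\preceq w\preceq E^+$ and $w(x)-p(x)\to0$ as $x\to+\infty$. Then $w=p$.
\end{prop}

\begin{proof}
If $p=(0,0)$, then $w_2=0$ and $-w_1''\ge w_1f_1[w_1]$. By $(\mathcal H_2)$, $w_1$ is concave near $+\infty$. Being non-negative with limit $0$, it vanishes there, and hence everywhere by the strong maximum principle.

If $p$ is a coexistence state, let $v_1=w_1-p_1\ge0$ and $v_2=p_2-w_2\ge0$. Then
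\begin{align*}
\mathcal L_1v_1&=\mathcal L_1w_1\ge w_1\bigl(f_1[w_1]-f_1[p_1]+k_1v_2\bigr),\\
\mathcal L_2v_2&=-\mathcal L_2w_2\ge w_2\bigl(f_2[p_2]-f_2[w_2]+k_2v_1\bigr),
\end{align*}
so \eqref{eq:ineq} holds in $\R$. By the strong maximum principle, each $v_i$ is positive or identically zero. Since $w_i/p_i\to1$ at $+\infty$, Lemma \ref{lem:picone} shows that $v_i=0$ for some $i$. Then $w_i=p_i>0$, and \eqref{eq:ineq} forces $v_j=0$.
\end{proof}

\subsection{Construction of the front}\label{sec:front}

Using Proposition \ref{prop:stable}, fix $\delta\in(0,b/4)$ such that $P^+=(\tilde u_1/2,\delta)$ is a strict sub-solution and $P^-=(\delta,\tilde u_2/2)$ is a strict super-solution.

\subsubsection{An integral equation}
Fix $K>0$ so large that $H(u,x)=Ku+F(u,x)$ is order-preserving in $u$ on $[0,\max\tilde u_1]\times[0,\max\tilde u_2]$. Let
\[
G_i(t,y)=\frac{e^{-Kt-y^2/(4d_it)}}{\sqrt{4\pi d_it}}\qquad(t>0)
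\]
be the fundamental solution of $\partial_t-d_i\partial_{yy}+K$. Both $G_i$ and $\partial_yG_i$ are integrable on $(0,+\infty)\times\R$.

A \emph{profile} is a Borel function $\varphi(\xi,x)$, periodic in $x$ and non-increasing in $\xi$, such that $E^-\preceq\varphi\preceq E^+$. For a profile $\varphi$ and $c\in\R$, define
\[
(T_c\varphi)_i(\xi,x)=\int_0^{+\infty}\!\!\int_\R G_i(t,y)\,H_i[\varphi](\xi+ct-y,\,x-y)\,dy\,dt.
\]
This operator has the following elementary properties.
\begin{enumerate}
\item[(a)] $T_c$ preserves the order and pointwise limits, and commutes with translations in $\xi$. Moreover $(T_c\varphi)(\xi,x)$ is non-increasing in $\xi$ and in $c$.
\item[(b)] If $\varphi$ does not depend on $\xi$, then $T_c\varphi=(K-D\partial_{xx})^{-1}H[\varphi]$ for every $c$. Hence the fixed points independent of $\xi$ are the periodic stationary states. In particular $T_cE^\pm=E^\pm$, so $T_c$ maps profiles to profiles.
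\item[(c)] There is a constant $\Lambda$, independent of $c$ and $\varphi$, such that
\[
|(T_c\varphi)(\xi+h,x+h)-(T_c\varphi)(\xi,x)|\le\Lambda|h|.
\]
Indeed, this shift amounts to replacing $G_i(t,y)$ by $G_i(t,y+h)$.
\item[(d)] If $\varphi=T_c\varphi$, then $u(t,x)=\varphi(x-ct,x)$ is a classical solution of $(\mathcal P)$. Indeed, $u_i$ is the space-time convolution of $G_i$ with the bounded function $H_i[u]$. So $u$ is H\"older-continuous, hence so is $H[u]$, and parabolic regularity applies.
\end{enumerate}

\subsubsection{Profiles with a variable speed}
We first replace the unknown speed by $\eps\xi$. The speed is then very negative on the far left and very positive on the far right, which confines the transition.

\begin{lem}\label{lem:approx}
There is $A>0$ such that, for every $\eps>0$, some profile $\varphi^\eps$ satisfies
\begin{equation}\label{eq:approx}
\varphi^\eps(\xi,x)=(T_{\eps\xi}\varphi^\eps)(\xi,x)\quad\text{in }\R^2,
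\end{equation}
with $\varphi^\eps\succeq P^+$ for $\xi<-A/\eps$ and $\varphi^\eps\preceq P^-$ for $\xi>A/\eps$.
\end{lem}

\begin{proof}
Consider the profiles
\[
\underline\varphi=\begin{cases}P^+&\text{if }\xi<0,\\E^-&\text{if }\xi\ge0,\end{cases}
\qquad
\overline\varphi=\begin{cases}E^+&\text{if }\xi\le0,\\P^-&\text{if }\xi>0.\end{cases}
\]
Since $P^+$ is a strict sub-solution, (b) gives $T_cP^+\succeq P^++(\kappa,-\kappa)$ for some $\kappa>0$ independent of $c$. For $\xi<0$, the integrands defining $T_c\underline\varphi$ and $T_cP^+$ differ only on $\{y\le ct\}$, and the integral of $G_i$ over this set tends to $0$ as $c\to-\infty$. Hence, for $A$ large enough,
\[
T_c\underline\varphi\succeq\underline\varphi\qquad\text{whenever }\xi<0\text{ and }c\le-A.
\]
For $\xi\ge0$ this inequality holds for every $c$, because $\underline\varphi=E^-$ there. Symmetrically, after increasing $A$ if needed, $T_c\overline\varphi\preceq\overline\varphi$ whenever $\xi\le0$ or $c\ge A$.

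Let $(S\varphi)(\xi,x)=(T_{\eps\xi}\varphi)(\xi,x)$. By (a) and (b), $S$ maps profiles to profiles and preserves the order and pointwise limits. The translates $\varphi_*=\underline\varphi(\cdot+A/\eps,\cdot)$ and $\varphi^*=\overline\varphi(\cdot-A/\eps,\cdot)$ are ordered, and the above inequalities give
\[
\varphi_*\preceq S\varphi_*\preceq S\varphi^*\preceq\varphi^*.
\]
The iterates $S^n\varphi_*$ therefore increase to a fixed point of $S$ lying between $\varphi_*$ and $\varphi^*$.
\end{proof}

\subsubsection{Passage to the limit}
To locate the transition, we use the order-preserving functional
\[
\mu(z)=\frac1L\int_C(z_1-z_2).
\]
We have $\mu(P^+)\ge b/4$ and $\mu(E^+)\ge b$. By Corollary \ref{cor:small},
\begin{equation}\label{eq:mu}
E^+\text{ is the only periodic stationary state with }\mu\ge b/4.
\end{equation}

The symmetry of Subsection \ref{sec:sym} preserves the form of \eqref{eq:approx} and the bounds in Lemma \ref{lem:approx}, and it changes the sign of $\mu$. We may thus assume that $\mu(\varphi^\eps(0,\cdot))\le0$ along a sequence $\eps\to0$.

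\begin{lem}\label{lem:limit}
Under this assumption, there exist $c\le0$ and a profile $\varphi=T_c\varphi$ such that $\mu(\varphi(\xi,\cdot))\ge b/4$ for $\xi<0$ and $\mu(\varphi(\xi,\cdot))\le b/4$ for $\xi>0$.
\end{lem}

\begin{proof}
Let
\[
\xi_\eps=\sup\{\xi:\ \mu(\varphi^\eps(\xi,\cdot))\ge b/4\}\in[-A/\eps,0].
\]
Up to extraction, $c_\eps=\eps\xi_\eps$ converges to some $c\in[-A,0]$. The profiles $\psi^\eps=\varphi^\eps(\cdot+\xi_\eps,\cdot)$ satisfy the two required inequalities on $\mu$, as well as
\begin{equation}\label{eq:shifted}
\psi^\eps(\xi,x)=(T_{c_\eps+\eps\xi}\psi^\eps)(\xi,x).
\end{equation}

For $h\ge0$, the monotonicity in the speed and (c) give
\[
\psi^\eps(\xi+h,x+h)\preceq(T_{c_\eps+\eps\xi}\psi^\eps)(\xi+h,x+h)\preceq\psi^\eps(\xi,x)+\Lambda h\,(1,-1).
\]
Hence $(s,x)\mapsto\psi^\eps(s+x,x)-\Lambda x\,(1,-1)$ is non-increasing in each variable. By Helly's selection, a subsequence of $(\psi^\eps)$ converges almost everywhere, and thus in $L^1_{loc}$, to a profile $\psi$. After a modification on a null set, $\psi$ is right-continuous in $\xi$.

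Fix $(t,y)$. Translations and dilations act continuously on $L^1_{loc}$, so
\[
H[\psi^\eps]\bigl((1+\eps t)\xi+c_\eps t-y,\,x-y\bigr)\to H[\psi](\xi+ct-y,\,x-y)
\]
in $L^1_{loc}$ with respect to $(\xi,x)$. By dominated convergence in $(t,y)$, \eqref{eq:shifted} yields $\psi=T_c\psi$ almost everywhere.

Both sides of this equality are right-continuous in $\xi$, so they agree for all $\xi$ when $x$ lies outside a null set. Changing a profile on a null set of values of $x$ does not change its image under $T_c$. Therefore $\varphi=T_c\psi$ satisfies $\varphi=T_c\varphi$ everywhere. The inequalities on $\mu$ pass to the limit for almost every $\xi$, and extend to all $\xi\neq0$ by monotonicity.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:front}}
Let $c$ and $\varphi$ be given by Lemma \ref{lem:limit}. Properties (1) and (2) hold because $\varphi$ is a profile, and (4) holds by (d). It remains to prove (3) and the continuity of $\varphi$.

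By (a) and (b), the monotone limits $q=\varphi(-\infty,\cdot)$ and $p=\varphi(+\infty,\cdot)$ are periodic stationary states. They are reached uniformly. Indeed, by (c) the functions $x\mapsto\varphi(s+x,x)$ are uniformly Lipschitz, so they converge uniformly on $[0,L]$ as $s\to\pm\infty$; and for $x\in[0,L]$, $\varphi(\xi,x)$ lies between $\varphi(\xi+x,x)$ and $\varphi(\xi-L+x,x)$.

Since $\mu(q)\ge b/4$, \eqref{eq:mu} gives $q=E^+$. Since $\mu(p)\le b/4$, we have $p\neq E^+$. Suppose that $p\ne E^-$. As $c\le0$, the solution $u(t,x)=\varphi(x-ct,x)$ is non-increasing in $t$, so $w=u(0,\cdot)$ is a stationary super-solution. It satisfies $p\preceq w\preceq E^+$ and $w-p\to0$ at $+\infty$. Proposition \ref{prop:tail} gives $w=p$, which contradicts $w-E^+\to0$ at $-\infty$. Hence $p=E^-$, and (3) holds.

If $c\neq0$, then $\varphi(\xi,x)=u((x-\xi)/c,x)$ is continuous. If $c=0$, we replace each $\varphi(\cdot,x)$ by its piecewise affine interpolant at the nodes $x+nL$, $n\in\mathbb Z$. The values at these nodes are $w(x+nL)$, so the new profile is continuous in $(\xi,x)$. It still satisfies (1)--(3), and it defines the same stationary solution $w$. \qed

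\end{document}
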